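\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\tw}{\widetilde\omega}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\nphi}{\|\varphi\|_{C^2(\partial D)}}

\begin{document}

\title[Perfect conductors of arbitrary shape]{Sharp asymptotics of the electric field between two perfect conductors of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the singular part of the electric field between two perfectly conducting inclusions at a small distance. The dimension is arbitrary and the boundaries need only be $C^{1,\mathrm{Dini}}$. Nothing is assumed about convexity, the order of contact, or the set along which the inclusions touch in the limit. The remainder is optimal for every Dini modulus, and it is bounded for $C^{1,1}$ inclusions. The field blows up if and only if a linear functional of the boundary data is nonzero and the limiting contact set has zero surface measure.
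\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Two highly conducting inclusions that nearly touch can create a very large electric field in the gap between them. The standard model is the perfect conductivity problem
\begin{equation}\label{eq:u}
\begin{cases}
\Delta u=0&\text{in }\Omega:=D\setminus\overline{D_1\cup D_2},\\
u=C_i&\text{on }\overline{D_i},\ i=1,2,\\
\int_{\partial D_i}\partial_\nu u=0&i=1,2,\\
u=\varphi&\text{on }\partial D.
\end{cases}
\end{equation}
Here $D\subset\R^n$, $n\ge2$, is a bounded $C^2$ domain, $\varphi\in C^2(\partial D)$, and the constants $C_1,C_2$ are unknown. For smooth strictly convex inclusions at distance $\ep$, the generic size of $\|\nabla u\|_{L^\infty}$ is $\ep^{-1/2}$ if $n=2$, $(\ep|\log\ep|)^{-1}$ if $n=3$, and $\ep^{-1}$ if $n\ge4$; see \cite{AKL,Yun,BLY}.

A finer problem is to write $\nabla u$ as an explicit singular field plus a small remainder. This was studied for disks in \cite{KLY1}, for strictly convex planar domains in \cite{ACKLY,KLeeY}, and for balls in \cite{KLY2,LimYu}. Li, Li and Yang \cite{LLY} treated relatively strictly convex $C^{k,1}$ inclusions, $k\ge3$. Their remainder is bounded for $n=2$. For $n=3$ they proved
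\begin{equation}\label{eq:LLY}
\nabla u=c[\varphi]\Big(\frac1{|\log\ep|-\widetilde M}+O\big(\ep^{\frac12-\frac1{2k}}|\log\ep|^{-1}\big)\Big)\nabla\bar v_1+O(1),
\end{equation}
with an explicit function $\bar v_1$. Since $|\nabla\bar v_1|$ reaches $1/\ep$, the error allowed by \eqref{eq:LLY} is unbounded.

Li \cite[Theorems 1.1 and 1.5]{Li} expressed the coefficient through the blow-up factor $\B_0[\varphi]$ of Gorb and Novikov \cite{GN}. He also treated gaps of the form $\ep+\lambda|x'|^m$ with $m\ge\max\{2,n-1\}$, obtained a bounded remainder when $m\ge2(n-1)$, and suggested that similar formulas hold for more general convex shapes. Further results for power-type gaps, $C^{1,\alpha}$ boundaries and flat contact are in \cite{ZH,HZ,CLX}. Dong, Yang and Zhu \cite{DYZ} and Dong and Xu \cite{DX} found leading terms for the $p$-Laplacian. We refer to \cite{DY} for a recent survey. These works prescribe the gap: it behaves like a power of the distance to a point or to a flat piece.

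We remove all assumptions on the gap, lower the regularity to $C^{1,\mathrm{Dini}}$, and obtain the optimal remainder in every dimension. We use the decomposition
\begin{equation}\label{eq:dec}
u=w+(C_1-C_2)(q-a),
\end{equation}
where, with unknown constants $C_*$ and $a$,
\begin{equation}\label{eq:wq}
\begin{cases}
\Delta w=0&\text{in }\Omega,\\
w=C_*&\text{in }D_1\cup D_2,\\
w=\varphi&\text{on }\partial D,\\
\int_{\partial D}\partial_\nu w=0,
\end{cases}
\qquad
\begin{cases}
\Delta q=0&\text{in }\Omega,\\
q=1\text{ in }D_1,\quad q=0&\text{in }D_2,\\
q=a&\text{on }\partial D,\\
\int_{\partial D}\partial_\nu q=0.
\end{cases}
\end{equation}
Decompositions of this kind appear in \cite{ACKLY,KLeeY,Li}, and Green's identity was already used to compute $C_1-C_2$ in \cite{Yun}. Our argument has two further ingredients. The first is a family of barriers built from the distances to the inclusions, which replaces the energy iteration of \cite{LLY,Li}. The second is a reciprocity identity between the separated and the touching configuration, which replaces the matching of inner and outer regions.

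\subsection{Notations and Main Results}
Let $\omega\not\equiv0$ be a continuous, concave, nondecreasing function on $[0,\infty)$ with $\omega(0)=0$. We assume the Dini condition
\[
\tw(r):=\int_0^r\frac{\omega(s)}s\,ds<\infty .
\]
Then $\omega(r)/r$ and $\tw(r)/r$ are nonincreasing, and $r/C\le\omega(r)\le\tw(r)$ on bounded intervals. The choice $\omega(r)=r^\alpha$, $0<\alpha\le1$, gives the class $C^{1,\alpha}$.

Fix $r_0\in(0,1)$ and $\Lambda\ge1$. An open set $G$ is \emph{of class $C^{1,\omega}$} if, for each $p\in\partial G$, there are Euclidean coordinates centered at $p$ in which $G\cap B_{r_0}=\{x_n<f(x')\}\cap B_{r_0}$, where
\[
f(0')=0,\qquad\nabla f(0')=0,\qquad|\nabla f(x')-\nabla f(y')|\le\Lambda\omega(|x'-y'|).
\]
An \emph{inclusion} is a subdomain of $D$ of class $C^{1,\omega}$ at distance at least $r_0$ from $\partial D$. We write $\nu$ for the outer normal of the inclusion, or of $D$. Boundary derivatives are taken from the side of the matrix.

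Let $D_1^0$ and $D_2$ be disjoint inclusions with nonempty contact set
\[
K:=\partial D_1^0\cap\partial D_2 .
\]
Let $D_1=D_1^\ep$ be an inclusion such that
\begin{equation}\label{eq:H}
\dist(D_1,D_2)\ge\ep/\Lambda,\qquad\|b-b_0\|_{L^\infty(\R^n)}\le\Lambda\ep,
\end{equation}
where $b$ and $b_0$ are the signed distance functions of $D_1$ and $D_1^0$, positive outside. This does not restrict the pair $(D_1,D_2)$: if its distance is $\ep$, we can obtain $D_1^0$ by translating $D_1$ along a shortest segment.

The letter $C$ and the constants in $O(\cdot)$ depend only on $n,D,\omega,r_0,\Lambda$, and on the exponent $k$ where it occurs. Such constants are called \emph{universal}. We write $A\asymp B$ if $A/C\le B\le CA$, and we always take $\ep$ below a universal threshold.

Let $d_1,d_1^0,d_2$ be the distances to the sets $D_1,D_1^0,D_2$, and put
\[
\delta:=d_1+d_2,\qquad\delta_0:=d_1^0+d_2,\qquad\bar v:=\frac{d_2}{d_1+d_2},\qquad I(\ep):=\int_{\partial D_1}\frac{dS}{d_2}.
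\]
Then $I(\ep)\ge1/C$. This integral is the proximity approximation of the capacity, familiar in physics \cite{Keller,FLM}.

Let $u_0$ and $q_0$ be the bounded solutions of the two problems \eqref{eq:wq} for the touching pair $(D_1^0,D_2)$, in $\Omega^0:=D\setminus\overline{D_1^0\cup D_2}$. No boundary value is imposed on $q_0$ at $K$; see Section \ref{sec:grad}. Define
\[
\B_0[\varphi]:=\int_{\partial D_1^0\setminus K}\partial_\nu u_0\,dS,\qquad
\beta:=|\nabla q_0|-\frac1{d_2}\quad\text{on }\partial D_1^0\setminus K,
\]
and
\[
M_\ep:=\int_{\partial D_1^0\setminus K}\bar v\,\beta\,dS,\qquad M_0:=\int_{\partial D_1^0\setminus K}\beta\,dS,
\]
the last when $\beta$ is integrable. The functional $\B_0$ is the blow-up factor of \cite{GN,Li}. Both $\B_0$ and $\beta$ are determined by the touching pair, so $\ep$ enters $I(\ep)+M_\ep$ only through distance functions.

\begin{theorem}\label{thm:main}
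Let $n\ge2$ and $k\ge1$. Assume \eqref{eq:H} and let $u$ solve \eqref{eq:u}. Then $I(\ep)+M_\ep\asymp I(\ep)$, and the following hold.

\textup{(i)} We have
\begin{equation}\label{eq:C12}
C_1-C_2=\frac{\B_0[\varphi]\big(1+O(\tw(\ep))\big)+O(\ep)\nphi}{I(\ep)+M_\ep},
\end{equation}
and, almost everywhere in $\Omega$,
\begin{equation}\label{eq:main}
\nabla u=\frac{\B_0[\varphi]}{I(\ep)+M_\ep}\nabla\bar v+O\Big(\frac{\tw(\delta)}{\delta\,I(\ep)}+\delta^k\Big)\nphi .
\end{equation}

\textup{(ii)} If the inclusions are $C^{1,1}$, that is, $\omega(r)=r$, then $\beta$ is bounded and
\begin{equation}\label{eq:main11}
\nabla u=\frac{\B_0[\varphi]}{I(\ep)+M_0}\nabla\bar v+O\Big(\frac1{I(\ep)}+\delta^k\Big)\nphi .
\end{equation}
In particular, the remainder is bounded independently of $\ep$.
\end{theorem}

\begin{corollary}\label{cor:blow}
Under the same assumptions,
\begin{equation}\label{eq:norm}
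\|\nabla u\|_{L^\infty(\Omega)}=\frac{|\B_0[\varphi]|\big(1+O(\tw(\ep))\big)}{(I(\ep)+M_\ep)\dist(D_1,D_2)}+O(1)\nphi .
\end{equation}
Fix $D_1^0,D_2,\varphi$ and let $\ep\to0$. If $\B_0[\varphi]\ne0$ and $\mathcal H^{n-1}(K)=0$, then $\|\nabla u\|_{L^\infty(\Omega)}\to\infty$. In all other cases it stays bounded.
\end{corollary}

\begin{remark}
We will see that
\[
I(\ep)\asymp\int_{\partial D_1^0}\frac{dS}{\ep+d_2},\qquad|\beta|\le C\frac{\tw(d_2)}{d_2}.
\]
Hence $M_\ep=o(I(\ep))$ if $I(\ep)\to\infty$, and $M_\ep\to M_0$ otherwise. For example, a ball resting in a torus in $\R^3$ touches it along a circle. If the contact is nondegenerate and $\B_0[\varphi]\ne0$, the blow-up rate is $\ep^{-1/2}$. The functional $\B_0$ is not identically zero if $\Omega^0$ is connected; see Remark \ref{rem:B}.
\end{remark}

We next specialize to the coordinates of \cite{LLY,Li}. Let the inclusions be $C^{1,1}$ and let $D_1=D_1^0+\ep e_n$. Suppose that $\partial D_1^0$ and $\partial D_2$ contain the graphs of $C^{1,1}$ functions $h_1\ge h_2$, defined near the closure of a bounded open set $U\subset\R^{n-1}$. We assume that $D_1^0$ lies above its graph, that $D_2$ lies below its graph, and that the graphs over $U$ contain $K$. With $h:=h_1-h_2$, we also assume
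\begin{equation}\label{eq:graph}
\begin{gathered}
|\nabla h_1|^2+|\nabla h_2|^2\le Ch\quad\text{in }U,\\
\Omega_U:=\{x'\in U,\ h_2(x')<x_n<\ep+h_1(x')\}\subset\Omega .
\end{gathered}
\end{equation}
This covers the settings of \cite[Theorems 1.1 and 1.5]{Li}. It also covers \emph{all} convex $C^{1,1}$ inclusions on opposite sides of $\{x_n=0\}$, because a nonnegative $C^{1,1}$ function $f$ locally satisfies $|\nabla f|^2\le Cf$. Put
\[
\bar v_1:=\frac{x_n-h_2(x')}{\ep+h(x')},\qquad J(\ep):=\int_U\frac{dx'}{\ep+h(x')}.
\]
In the next two theorems, constants may also depend on the fixed pair $(D_1^0,D_2)$ and on $U$.

\begin{theorem}\label{thm:graph}
In this setting there is a constant $M$, independent of $\ep$ and $\varphi$, such that for every $k\ge1$
\begin{equation}\label{eq:maingraph}
\nabla u=\frac{\B_0[\varphi]}{J(\ep)+M}\nabla\bar v_1+O\Big(\frac1{J(\ep)}+(\ep+h(x'))^k\Big)\nphi\quad\text{in }\Omega_U .
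\end{equation}
If $K=\{0\}$, then after a change of $M$ one may replace $J(\ep)$ as follows.

\textup{(i)} If $h\in C^{3,1}$ and $\nabla^2h(0')$ has positive eigenvalues $\lambda_j$, by
\[
\frac{\sqrt2\,\pi}{\sqrt{\lambda_1\ep}}\quad(n=2),\qquad\frac{2\pi}{\sqrt{\lambda_1\lambda_2}}|\log\ep|\quad(n=3).
\]

\textup{(ii)} If $h=\lambda|x'|^m$ near $0'$, with $m\ge\max\{2,n-1\}$, by
\[
\frac{|\mathbb S^{n-2}|}{m\lambda}|\log\ep|\quad(m=n-1),\qquad
\frac{\pi|\mathbb S^{n-2}|}{m\sin\frac{(n-1)\pi}m}\,\frac{\ep^{\frac{n-1}m-1}}{\lambda^{\frac{n-1}m}}\quad(m>n-1).
\]
\end{theorem}

\begin{remark}
For $n=3$, the error terms of \cite[Theorem 1.1]{Li} and of \eqref{eq:LLY} at the center of the gap have sizes $\ep^{-1}|\log\ep|^{-2}$ and $\ep^{-\frac12-\frac1{2k}}|\log\ep|^{-1}$. Under the hypotheses of \cite{Li}, Theorem \ref{thm:graph} gives $|\log\ep|^{-1}$ there. For $n=2$ it improves $O(1)$ to $O(\sqrt\ep)$. Our constant for $n=3$ agrees with \cite{LLY}; the factor $2$ is missing in the arXiv version of \cite{Li}.
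\end{remark}

The remainder in \eqref{eq:main} cannot be improved, whatever coefficient is placed in front of $\nabla\bar v$.

\begin{theorem}\label{thm:sharp}
For every $n\ge2$ and every Dini modulus $\omega$ there are a ball $D$, convex $C^{1,\omega}$ inclusions $D_1^0,D_2$ with $K=\{0\}$, and $\varphi\in C^2(\partial D)$ with the following property. For $D_1=D_1^0+\ep e_n$ and all small $\ep$,
\[
\inf_{t\in\R}\ \sup_{0<x_n<\ep}\big|\nabla u(0',x_n)-t\nabla\bar v(0',x_n)\big|\ge\frac{\tw(\ep)}{C\ep I(\ep)} .
\]
\end{theorem}

\begin{remark}
Let $\omega(r)=r^\alpha$ with $\alpha<1$. In the example of Theorem \ref{thm:sharp} we have $I(\ep)\asymp1$ if $n\ge3$, and $I(\ep)\asymp\ep^{-\alpha/(1+\alpha)}$ if $n=2$. Every planar $C^{1,\alpha}$ pair satisfies $I(\ep)\ge\ep^{-\alpha/(1+\alpha)}/C$. So the remainder is bounded for all $C^{1,\alpha}$ inclusions exactly when $\alpha=1$ in dimensions $n\ge3$, and exactly when $\alpha\ge(\sqrt5-1)/2$ in dimension two. Without the Dini condition, harmonic functions can have unbounded gradient at the boundary even for fixed $\ep$; see \cite{Widman}.
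\end{remark}

\subsection{The outline of the proof of Theorem \ref{thm:main}}
By linearity we assume from now on that $\nphi=1$. The difference of the two sides of \eqref{eq:dec} is harmonic, vanishes on $\partial D$, takes one constant value on both inclusions, and has zero total flux. It therefore has zero energy, which proves \eqref{eq:dec}. Taking the flux through $\partial D_1$ gives
\begin{equation}\label{eq:ratio}
C_1-C_2=\frac{\B_\ep[\varphi]}{\E},\qquad\B_\ep[\varphi]:=\int_{\partial D_1}\partial_\nu w,\qquad\E:=\int_\Omega|\nabla q|^2=\int_{\partial D_1}|\nabla q| .
\end{equation}
The proof rests on three statements. The first also applies to touching inclusions.

\begin{prop}\label{prop:grad}
For any two disjoint inclusions $D_1,D_2$ and any $k\ge1$, we have, almost everywhere in $\Omega$,
\begin{gather}
|q-\bar v|\le C\tw(\delta)\frac{d_1d_2}{\delta^2},\qquad|\nabla q-\nabla\bar v|\le C\frac{\tw(\delta)}\delta,\label{eq:qest}\\
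|w-C_*|\le C\delta^{k+1},\qquad|\nabla w|\le C\delta^k.\label{eq:west}
\end{gather}
\end{prop}

\begin{theorem}\label{thm:energy}
Under \eqref{eq:H}, we have $\E\asymp I(\ep)\asymp\int_{\partial D_1^0}(\ep+d_2)^{-1}dS$ and
\[
\E=I(\ep)+M_\ep+O\big(\tw(\ep)I(\ep)\big).
\]
If $\omega(r)=r$, then $\beta$ is bounded and $M_\ep=M_0+O(\ep I(\ep))$.
\end{theorem}

\begin{prop}\label{prop:B}
Under \eqref{eq:H}, we have $|\B_0[\varphi]|\le C$ and $|\B_\ep[\varphi]-\B_0[\varphi]|\le C\ep$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:energy}, $I(\ep)+M_\ep=\E(1+O(\tw(\ep)))\asymp I(\ep)$. Then \eqref{eq:ratio} and Proposition \ref{prop:B} give \eqref{eq:C12}. Put $t=\B_0[\varphi]/(I(\ep)+M_\ep)$. By \eqref{eq:dec},
\[
\nabla u-t\nabla\bar v=\nabla w+(C_1-C_2)(\nabla q-\nabla\bar v)+(C_1-C_2-t)\nabla\bar v .
\]
We have $|C_1-C_2|\le C/I(\ep)$ and $|\nabla\bar v|\le1/\delta$. Since $\delta\ge\ep/\Lambda$, we also have
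\[
|C_1-C_2-t|\le C\tw(\ep)/I(\ep)\le C\tw(\delta)/I(\ep).
\]
Proposition \ref{prop:grad} now gives \eqref{eq:main}. If $\omega(r)=r$, then $\tw(r)=r$, and replacing $M_\ep$ by $M_0$ changes $t$ by $O(\ep/I(\ep))$. This gives \eqref{eq:main11}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:blow}]
The function $q$ changes by $1$ along a shortest segment between the inclusions. Together with \eqref{eq:qest}, this gives
\[
\|\nabla q\|_{L^\infty}=\frac{1+O(\tw(\ep))}{\dist(D_1,D_2)}.
\]
So \eqref{eq:norm} follows from \eqref{eq:dec}, \eqref{eq:C12} and \eqref{eq:west}. Its denominator is comparable to $\int_{\partial D_1^0}\ep(\ep+d_2)^{-1}dS$, which decreases to $\mathcal H^{n-1}(K)$ as $\ep\to0$.
\end{proof}

Section \ref{sec:grad} contains the proof of Proposition \ref{prop:grad}. Theorem \ref{thm:energy} is proved in Section \ref{sec:energy} and Proposition \ref{prop:B} in Section \ref{sec:B}. Theorems \ref{thm:graph} and \ref{thm:sharp} are proved in Section \ref{sec:last}.

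\section{The gradient estimates of $q$ and $w$}\label{sec:grad}

In this section $D_1,D_2$ are any two disjoint inclusions, and $K=\partial D_1\cap\partial D_2$ may be empty. The results thus also apply to $(D_1^0,D_2)$, with $\Omega^0,\delta_0,q_0,u_0$ in place of $\Omega,\delta,q,w$.

We use one known boundary estimate \cite{Widman,DEK}. Let $G$ be of class $C^{1,\omega}$, let $x\in\overline G$ and $s\le r_0$. Suppose that $f$ is bounded and harmonic in $G\cap B_{2s}(x)$ and vanishes continuously on $\partial G\cap B_{2s}(x)$. Then $f$ is $C^1$ up to the boundary in $B_s(x)$, and
\begin{equation}\label{eq:Widman}
|\nabla f(x)|\le\frac Cs\sup_{G\cap B_{2s}(x)}|f| .
\end{equation}

The first lemma is a geometric form of the inequality $|\nabla f|^2\le Cf$ recalled above.

\begin{lemma}\label{lem:normal}
Let $G,G'$ be of class $C^{1,\omega}$, with outer normals $\nu,\nu'$. Let $p\in\partial G$ and $p'\in\partial G'$ satisfy $|p-p'|\le s$. If $G\cap G'$ contains no ball of radius $s$, then
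\[
|\nu(p)+\nu'(p')|^2\le C\omega(s).
\]
\end{lemma}

\begin{proof}
We may assume that $s$ is small and that $\xi:=\nu(p)+\nu'(p')\ne0$. Note that $\nu(p)\cdot\xi=\nu'(p')\cdot\xi=|\xi|^2/2$. Let $r=s/\sqrt{\omega(s)}$, so that $s\le r\le C\sqrt s$. Every $y\in B_s(p-r\xi/|\xi|)$ satisfies $|y-p|,|y-p'|\le3r$ and
\[
\max\{\nu(p)\cdot(y-p),\ \nu'(p')\cdot(y-p')\}\le-r|\xi|/2+2s .
\]
If the right side were less than $-3\Lambda r\omega(3r)$, this ball would lie in $G\cap G'$. Hence $|\xi|\le4s/r+C\omega(r)$. Finally, $s/r=\sqrt{\omega(s)}$ and $\omega(r)\le(r/s)\omega(s)=\sqrt{\omega(s)}$.
\end{proof}

Next we regularize the distances by Whitney's construction \cite[Chapter VI]{Stein}.

\begin{lemma}\label{lem:rho}
There is $\rho_i\in C^\infty(\R^n\setminus\overline{D_i})$ such that, for $x\in\Omega$ and any point $p\in\partial D_i$ nearest to $x$,
\[
|\rho_i-d_i|\le Cd_i\omega(d_i),\qquad|\nabla\rho_i-\nu(p)|\le C\omega(d_i),\qquad|\nabla^2\rho_i|\le C\omega(d_i)/d_i
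\]
at $x$.
\end{lemma}

\begin{proof}
For $p\in\partial D_i$ let $\ell_p(y)=\nu(p)\cdot(y-p)$. Let $\{\phi_j\}$ be a Whitney partition of unity of $\R^n\setminus\overline{D_i}$. It has bounded overlap and satisfies $|\nabla^l\phi_j|\le Cd_i^{-l}$ for $l\le2$. Let $p_j\in\partial D_i$ be nearest to the $j$th cube, and set $\rho_i=\sum_j\phi_j\ell_{p_j}$.

Fix $x$ and $p$, so that $\ell_p(x)=d_i(x)$. If $x\in\operatorname{supp}\phi_j$, then $|p_j-p|\le Cd_i(x)$. Hence, at $x$,
\[
|\ell_{p_j}-\ell_p|\le Cd_i\omega(d_i),\qquad|\nabla(\ell_{p_j}-\ell_p)|\le C\omega(d_i).
\]
The three bounds follow by differentiating $\rho_i-\ell_p=\sum_j\phi_j(\ell_{p_j}-\ell_p)$ with $p$ fixed.
\end{proof}

Let $N_r:=\{x\in\Omega:\delta(x)<r\}$. For small $r$ we have $\rho_i\asymp d_i$ in $N_r$, and there we define
\[
\tau:=\rho_1+\rho_2,\qquad\hat v:=\frac{\rho_2}\tau,\qquad\Theta:=\frac{\omega(\rho_1)}{\rho_1}+\frac{\omega(\rho_2)}{\rho_2}.
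\]
With $H(r):=\int_0^r\tw(s)\,ds$, we also define
\[
P:=H(\tau)-H(\rho_1)-H(\rho_2)=\int_0^{\rho_1}\!\!\int_0^{\rho_2}\frac{\omega(s+t)}{s+t}\,ds\,dt,\qquad\psi:=\frac P\tau .
\]
The double integral shows that
\begin{equation}\label{eq:P}
\rho_1\rho_2\,\omega(\tau)/\tau\le P\le\tw(\tau)\min\{\rho_1,\rho_2\}.
\end{equation}

\begin{lemma}\label{lem:barrier}
For each $k\in\R$ there are $A,r>0$ such that, in $N_r$,
\[
|\Delta\hat v|\le C\Theta/\tau,\qquad\Delta\psi\le-\Theta/(2\tau),
\]
and the function $\Psi_k:=\tau^k(1+A\psi)\asymp\delta^k$ is superharmonic.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:normal} and \ref{lem:rho}, both $|\nabla\tau|^2$ and $\big||\nabla\rho_i|^2-1\big|$ are at most $C\omega(\tau)$. The identity
\[
2\nabla\tau\cdot\nabla\rho_1=|\nabla\tau|^2+|\nabla\rho_1|^2-|\nabla\rho_2|^2
\]
and its analogue for $\rho_2$ then give
\begin{equation}\label{eq:tau}
|\nabla\tau|^2+|\nabla\tau\cdot\nabla\rho_i|\le C\omega(\tau)\le C\tau\Theta,\qquad|\Delta\rho_i|\le C\Theta .
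\end{equation}
Consequently $\Delta\tau^j=O(\tau^{j-1}\Theta)$ for each real $j$, and
\[
\Delta\hat v=\tau^{-1}\Delta\rho_2-2\tau^{-2}\nabla\rho_2\cdot\nabla\tau+\rho_2\Delta\tau^{-1}=O(\Theta/\tau).
\]
Since $\nabla P=\sum_i(\tw(\tau)-\tw(\rho_i))\nabla\rho_i$, we have $|\nabla P\cdot\nabla\tau|\le C\tw(\tau)\tau\Theta$. Moreover,
\begin{align*}
\Delta P&=\frac{\omega(\tau)}\tau|\nabla\tau|^2-\sum_i\frac{\omega(\rho_i)}{\rho_i}|\nabla\rho_i|^2+\sum_i(\tw(\tau)-\tw(\rho_i))\Delta\rho_i\\
&=-\Theta\big(1+O(\tw(\tau))\big).
\end{align*}
Using $P\le\tau\tw(\tau)$, we obtain
\[
\Delta(\tau^jP)=-\tau^j\Theta\big(1+O(\tw(\tau))\big).
\]
The case $j=-1$ gives the bound for $\Delta\psi$. The case $j=k-1$ gives $\Delta\Psi_k\le\tau^{k-1}\Theta(C-A/2)$ for small $r$, and we take $A=2C$.
\end{proof}

The barrier $\Psi_{-1}$ tends to $+\infty$ at $K$. This gives the following comparison principle for small $r$:
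\begin{equation}\label{eq:PL}
\begin{gathered}
\text{if $f$ is bounded and subharmonic in $N_r$,}\\
\text{and $\limsup f\le0$ on $\partial N_r\setminus K$, then $f\le0$ in $N_r$.}
\end{gathered}
\end{equation}
Indeed, apply the maximum principle to $f-\eta\Psi_{-1}$ and let $\eta\downarrow0$.

\begin{proof}[Proof of Proposition \ref{prop:grad}]
\textbf{STEP 1.} \emph{Existence and first bounds.}
Every point of $\partial\Omega$ satisfies an exterior cone condition and is therefore regular. We obtain $w$ by minimizing the Dirichlet energy among functions in $H^1(D)$ that equal $\varphi$ on $\partial D$ and one free constant on $D_1\cup D_2$. Truncation shows that $|w|\le1$.

Let $v_1$ and $V$ be the Perron solutions in $\Omega$ whose boundary data are the indicator functions of $\partial D_1\setminus K$ and of $\partial D$. Write $\Phi(f)=\int_{\partial D}\partial_\nu f$. Hopf's lemma gives $\Phi(V)>0$, and $0\le v_1\le1-V$ gives $-\Phi(V)\le\Phi(v_1)\le0$. Thus
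\[
a=-\Phi(v_1)/\Phi(V)\in[0,1],\qquad q=v_1+aV
\]
solve the second problem in \eqref{eq:wq}, and $0\le q\le1$.

If a bounded harmonic function $f$ vanishes on $\partial\Omega\setminus K$, then \eqref{eq:PL} gives $|f|\le C_f\Psi_1$ near $K$, so $f=0$ by the maximum principle. Together with $\Phi(V)>0$, this proves uniqueness for both problems in \eqref{eq:wq}.

The ball $B_{\delta(x)/4}(x)$ meets at most one inclusion, and on this ball $\delta\asymp\delta(x)$. By \eqref{eq:Widman} and the classical estimates near $\partial D$, the functions $q$ and $w$ belong to $C^1(\overline\Omega\setminus K)$, and
\begin{equation}\label{eq:crude}
|\nabla q|+|\nabla w|\le C/\delta,\qquad q\le Cd_2/\delta,\qquad1-q\le Cd_1/\delta .
\end{equation}
The last two bounds are trivial if the relevant $d_i$ is at least $\min\{\delta/4,r_0\}$. Otherwise they follow by integration along the segment to a nearest point of $\overline{D_i}$.

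\smallskip
\noindent\textbf{STEP 2.} \emph{Proof of \eqref{eq:west}.}
Apply \eqref{eq:PL} to $\pm(w-C_*)-C\Psi_{k+1}$. This gives $|w-C_*|\le C\delta^{k+1}$ in $N_r$, hence in $\Omega$. The gradient bound follows from \eqref{eq:Widman} where $\delta$ is small, and from \eqref{eq:crude} elsewhere.

\smallskip
\noindent\textbf{STEP 3.} \emph{Proof of \eqref{eq:qest}.}
Fix a small universal $r$. Outside $N_{r/2}$ the estimates follow from \eqref{eq:crude}. In $N_r$ let $z=q-\hat v$. This function is bounded, vanishes on $(\partial D_1\cup\partial D_2)\setminus K$, and satisfies $|\Delta z|\le C\Theta/\tau$. On $\{\delta=r\}$, \eqref{eq:crude} and \eqref{eq:P} give $|z|\le C\min\{d_1,d_2\}\le C\psi$. Applying \eqref{eq:PL} to $\pm z-C\psi$, we get
\[
|z|\le C\psi\le C\tw(\delta)\min\{d_1,d_2\}/\delta\quad\text{in }N_r .
\]
For $x\in N_{r/2}$ let $s=\frac14\min\{d_1(x),d_2(x)\}$. Then $B_s(x)\subset N_r$, and $\Theta\le C\omega(s)/s$ in this ball. The interior gradient estimate for Poisson's equation gives
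\[
|\nabla z(x)|\le\frac Cs\sup_{B_s(x)}|z|+Cs\sup_{B_s(x)}|\Delta z|\le C\frac{\tw(\delta(x))}{\delta(x)} .
\]

It remains to compare $\hat v$ with $\bar v$. We have
\[
\hat v-\bar v=\frac{\rho_2d_1-\rho_1d_2}{\tau\delta},\quad
\nabla\hat v=\frac{\rho_1\nabla\rho_2-\rho_2\nabla\rho_1}{\tau^2},\quad
\nabla\bar v=\frac{d_1\nabla d_2-d_2\nabla d_1}{\delta^2}.
\]
Wherever $d_i$ is differentiable, $\nabla d_i$ is the normal at the nearest point. So Lemma \ref{lem:rho} gives $|\hat v-\bar v|\le C\omega(\delta)d_1d_2/\delta^2$ and $|\nabla\hat v-\nabla\bar v|\le C\omega(\delta)/\delta$. Since $\min\{d_1,d_2\}\le2d_1d_2/\delta$, the proof is complete.
\end{proof}

We record two consequences. By continuity, \eqref{eq:qest} implies
\begin{equation}\label{eq:bdry}
|\nabla q|=\frac{1+O(\tw(\delta))}\delta\quad\text{on }(\partial D_1\cup\partial D_2)\setminus K .
\end{equation}
Next, let $f$ be Lipschitz on $\overline D$, constant on $\partial D$, and zero near $\overline{D_2}$. The divergence theorem in $D\setminus\overline{D_1}$ and the flux conditions in \eqref{eq:wq} give
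\begin{equation}\label{eq:Green}
\int_\Omega\nabla q\cdot\nabla f=\int_{\partial D_1\setminus K}f|\nabla q|,\qquad
\int_\Omega\nabla w\cdot\nabla f=-\int_{\partial D_1\setminus K}f\,\partial_\nu w .
\end{equation}
For $w$, and for $q$ when $K=\emptyset$, the gradient is bounded, and it is enough that $f$ vanish on $D_2$. To see this, use $\operatorname{sgn}(f)(|f|-s)_+$ and let $s\downarrow0$.

\section{Proof of Theorem \ref{thm:energy}}\label{sec:energy}

We return to the setting of \eqref{eq:H}, with $K=\partial D_1^0\cap\partial D_2$, and write $I=I(\ep)$. We will often use that
\begin{equation}\label{eq:sizes}
\begin{aligned}
&d_1\le\Lambda\ep,\quad\delta\asymp\ep+d_2&&\text{on }\partial D_1^0,\\
&d_1^0\le\Lambda\ep,\quad\delta_0\asymp d_2\ge\ep/\Lambda&&\text{on }\partial D_1 .
\end{aligned}
\end{equation}
The functions $q$ and $q_0$ are extended by their constant values into the inclusions. The first lemma is the reciprocity identity. Its last term accounts for contact sets of positive measure.

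\begin{lemma}\label{lem:recip}
We have
\[
\int_{\partial D_1}q_0|\nabla q|\,dS=\int_{\partial D_1^0\setminus K}q|\nabla q_0|\,dS+\int_K|\nabla q|\,dS .
\]
\end{lemma}

\begin{proof}
Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Put $\chi_s=\chi(d_2/s)$ for small $s$. Use \eqref{eq:Green} for $q$ with $f=\chi_sq_0$, and for $q_0$ with $f=\chi_sq$. Subtracting gives
\begin{equation}\label{eq:rec}
\int_{\partial D_1}\chi_sq_0|\nabla q|-\int_{\partial D_1^0\setminus K}\chi_sq|\nabla q_0|=\int_{D\setminus\overline{D_2}}F\cdot\nabla\chi_s,
\end{equation}
where $F:=q_0\nabla q-q\nabla q_0$. By \eqref{eq:crude}, $|\nabla q|\le C/\ep$, $q\le Cd_2/\ep$ and $|\nabla q_0|\le C/d_2$. Hence $|F|\le C/\ep$.

Let $x$ approach $y\in\partial D_2$ from outside $D_2$ along a transversal line. If $y\notin K$, then $F(x)\to0$. If $y\in K$, then $x$ eventually lies in $D_1^0$, because the two boundaries are $C^1$ and have opposite normals at $y$. In that case $F(x)=\nabla q(x)\to|\nabla q(y)|\nu(y)$, where $\nu$ is the normal of $D_2$.

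In local graph coordinates for $\partial D_2$, integrate first in the vertical variable. As $s\to0$, the integral of $s^{-1}\chi'(d_2/s)$ along the vertical line through $y$ stays bounded and tends to the area element $1/\nu_n(y)$. Also $\nabla d_2\to\nu(y)$. By dominated convergence, the right side of \eqref{eq:rec} tends to $\int_K|\nabla q|\,dS$. On the left side we use monotone convergence.
\end{proof}

The second lemma is purely geometric.

\begin{lemma}\label{lem:geom}
We have
\[
\int_{\partial D_1^0}\frac{dS}\delta=\int_{\partial D_1}\frac{dS}{\delta_0}+O(\omega(\ep)I).
\]
In particular, both integrals are comparable to $I$.
\end{lemma}

\begin{proof}
Let $\sigma=d_1+d_1^0+d_2\ge\ep/\Lambda$. Then $\sigma=\delta$ on $\partial D_1^0$ and $\sigma=\delta_0$ on $\partial D_1$. Let $S$ be the symmetric difference of $D_1$ and $D_1^0$. By \eqref{eq:H}, every point of $S\cup\partial D_1\cup\partial D_1^0$ is within $\Lambda\ep$ of both boundaries.

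Write $\nu^0$ for the normal of $D_1^0$, and let $X$ be the mollification of $\nabla b_0$ at scale $\ep$. Almost everywhere, $\nabla b_0$ equals $\nu^0$ at the nearest boundary point. So for $p\in\partial D_1^0$ and $|x-p|\le\Lambda\ep$,
\[
|X(x)-\nu^0(p)|\le C\omega(\ep),\qquad|\nabla X(x)|\le C\omega(\ep)/\ep .
\]
The set $D_1^0\setminus\overline{D_1}$ contains no ball of radius $2\Lambda\ep$. Apply Lemma \ref{lem:normal} to $D_1^0$ and $\R^n\setminus\overline{D_1}$. For $p'\in\partial D_1$ with $|p-p'|\le2\Lambda\ep$, it gives
\[
\nu^0(p)\cdot\nu(p')=1-\tfrac12|\nu^0(p)-\nu(p')|^2=1+O(\omega(\ep)).
\]
Thus the normal component of $X$ is $1+O(\omega(\ep))$ on both boundaries.

Almost everywhere in $S$, one of $\nabla d_1,\nabla d_1^0$ vanishes, and the other is a normal at a point within $\Lambda\ep$. Hence $X\cdot\nabla(d_1+d_1^0)=1+O(\omega(\ep))$ there. Lemma \ref{lem:normal} for $D_1^0$ and $D_2$ gives $X\cdot\nabla d_2=-1+O(\omega(\sigma))$. Therefore
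\[
\Big|\operatorname{div}\frac X\sigma\Big|\le C\frac{\omega(\ep)}{\ep\sigma}+C\frac{\omega(\sigma)}{\sigma^2}\le C\frac{\omega(\ep)}{\ep\sigma}\quad\text{a.e. in }S .
\]
For $x\in S$, the set $\partial D_1\cap B_{2\Lambda\ep}(x)$ has area at least $\ep^{n-1}/C$, and on it $d_2\le C\sigma(x)$. By Fubini's theorem,
\[
\int_S\frac{dx}\sigma\le C\ep^{1-n}\int_S\int_{\partial D_1\cap B_{2\Lambda\ep}(x)}\frac{dS}{d_2}\,dx\le C\ep I .
\]
Apply the divergence theorem to the Lipschitz field $X/\sigma$ in $D_1$ and in $D_1^0$, and subtract. We obtain
\[
\big(1+O(\omega(\ep))\big)\int_{\partial D_1^0}\frac{dS}\sigma=\big(1+O(\omega(\ep))\big)\int_{\partial D_1}\frac{dS}\sigma+O(\omega(\ep)I).
\]
The integral on the right is comparable to $I$ by \eqref{eq:sizes}, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
\textbf{STEP 1.} \emph{The size of $\E$.}
By \eqref{eq:ratio} and \eqref{eq:bdry},
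\[
|\E-I|\le C\int_{\partial D_1}\frac{\tw(d_2)}{d_2}\,dS\le\frac I2+C .
\]
For the last inequality, separate the set where $C\tw(d_2)\le1/2$ from its complement. The function $q$ equals $1$ and $0$ on two balls of universal radius, so Poincar\'e's inequality in $D$ gives $\E\ge1/C$. Thus $\E\asymp I$. The other comparison in the theorem follows from Lemma \ref{lem:geom} and \eqref{eq:sizes}.

\smallskip
\noindent\textbf{STEP 2.} \emph{The left side in Lemma \ref{lem:recip}.}
On $\partial D_1$, estimate \eqref{eq:qest} for $q_0$ and estimate \eqref{eq:bdry} for $q$ give
\[
(1-q_0)|\nabla q|=\frac{d_1^0}{\delta_0d_2}\big(1+O(\tw(d_2))\big)=\frac1{d_2}-\frac1{\delta_0}+O\Big(\frac{\tw(\ep)}{d_2}\Big).
\]
Here we used \eqref{eq:sizes} and $\ep\,\tw(d_2)/d_2\le C\tw(\ep)$. Hence
\begin{equation}\label{eq:left}
\int_{\partial D_1}q_0|\nabla q|=\E-I+\int_{\partial D_1}\frac{dS}{\delta_0}+O(\tw(\ep)I).
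\end{equation}

\smallskip
\noindent\textbf{STEP 3.} \emph{The right side in Lemma \ref{lem:recip}.}
On $\partial D_1^0\setminus K$, estimate \eqref{eq:bdry} for $q_0$ gives $|\beta|\le C\tw(d_2)/d_2$ and $|\nabla q_0|\le C/d_2$. By \eqref{eq:qest}, whose first bound holds trivially in $D_1$,
\[
q|\nabla q_0|=\bar v\Big(\frac1{d_2}+\beta\Big)+O\Big(\frac{\tw(\delta)d_1}{\delta^2}\Big)=\frac1\delta+\bar v\beta+O\Big(\frac{\tw(\ep)}\delta\Big).
\]
On $K$ we have $\delta\asymp\ep$, so $|\nabla q|=(1+O(\tw(\ep)))/\delta$. By Lemma \ref{lem:geom}, the right side therefore equals
\begin{equation}\label{eq:right}
\int_{\partial D_1^0}\frac{dS}\delta+M_\ep+O(\tw(\ep)I).
\end{equation}
Equating \eqref{eq:left} and \eqref{eq:right}, and using Lemma \ref{lem:geom} again, we get
\[
\E=I+M_\ep+O(\tw(\ep)I).
\]
Finally, if $\omega(r)=r$, then $|\beta|\le C$ and
\[
|M_\ep-M_0|\le C\int_{\partial D_1^0}\frac{d_1}\delta\,dS\le C\ep I.\qedhere
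\]
\end{proof}

\section{The proof of Proposition \ref{prop:B}}\label{sec:B}

Let $C_0$ be the value of $u_0$ on the touching inclusions. By \eqref{eq:west}, $|\nabla u_0|\le C\delta_0$. In particular $u_0$ is Lipschitz on $\overline D$ and $|\B_0[\varphi]|\le C$.

Use the second identity in \eqref{eq:Green} with $f=q$, for $w$ and for $u_0$:
\[
\int_D\nabla w\cdot\nabla q=-\B_\ep[\varphi],\qquad\int_D\nabla u_0\cdot\nabla q=-\int_{\partial D_1^0\setminus K}q\,\partial_\nu u_0 .
\]
The function $f=w-u_0-C_*+C_0$ vanishes on $D_2$ and is constant on $\partial D$. So the first identity in \eqref{eq:Green} gives
\[
\int_D\nabla q\cdot\nabla(w-u_0)=\int_{\partial D_1}(C_0-u_0)|\nabla q| .
\]
Combining these formulas, we find
\[
\B_\ep[\varphi]-\B_0[\varphi]=\int_{\partial D_1}(u_0-C_0)|\nabla q|-\int_{\partial D_1^0\setminus K}(1-q)\,\partial_\nu u_0 .
\]

On $\partial D_1$ we have $|\nabla q|\le C/d_2$. Integrating $\nabla u_0$ along the segment to a nearest point of $\overline{D_1^0}$, and using \eqref{eq:sizes}, we also have $|u_0-C_0|\le C\ep d_2$. On $\partial D_1^0\setminus K$, \eqref{eq:crude} gives $1-q\le C\ep/\delta$, while $|\partial_\nu u_0|\le Cd_2\le C\delta$. Both integrands are thus $O(\ep)$, and the proposition follows.\qed

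\begin{remark}\label{rem:B}
Apply Green's second identity to $q_0$ and $u_0-C_0$ with the cutoff $\chi(\delta_0/s)$. The cutoff terms tend to zero as $s\to0$, because $|u_0-C_0|+|\nabla u_0|\le C\delta_0^3$ and $|\nabla q_0|\le C/\delta_0$. We get
\[
\B_0[\varphi]=-\int_{\partial D}\varphi\,\partial_\nu q_0 .
\]
Suppose that $\Omega^0$ is connected and $\B_0\equiv0$. Then $q_0-a$ has zero Cauchy data on $\partial D$, so $q_0$ is constant by unique continuation. This contradicts its boundary values. Hence $\B_0\not\equiv0$ whenever $\Omega^0$ is connected.
\end{remark}

\section{The proof of Theorems \ref{thm:graph} and \ref{thm:sharp}}\label{sec:last}

\subsection{Explicit formulas}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Near $K$ the boundaries are Lipschitz graphs, so \eqref{eq:H} holds and $\delta\asymp\ep+h$ in $\Omega_U$.

\smallskip
\noindent\textbf{STEP 1.} \emph{Comparison of $\bar v$ and $\bar v_1$.}
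The points of $\partial D_1$ and $\partial D_2$ nearest to $x\in\Omega_U$ are within $2(\ep+h)$ of the boundary points vertically above and below $x$. The normals are Lipschitz, and $(1+|\nabla h_i|^2)^{1/2}=1+O(h)$ by \eqref{eq:graph}. Hence
\begin{equation}\label{eq:nabd}
\nabla d_1=(\nabla h_1,-1)+O(\ep+h),\qquad\nabla d_2=(-\nabla h_2,1)+O(\ep+h).
\end{equation}
Integrating along vertical segments gives
\[
d_1=(\ep+h_1-x_n)(1+O(\ep+h)),\qquad d_2=(x_n-h_2)(1+O(\ep+h)).
\]
Inserting these in the formula for $\nabla\bar v$, we obtain $\nabla\bar v=\nabla\bar v_1+O(1)$ in $\Omega_U$.

\smallskip
\noindent\textbf{STEP 2.} \emph{Comparison of $I$ and $J$.}
Let $y=(x',h_1(x'))$ with $x'\in U$. Step 1 with $\ep=0$ shows that $d_2(y)=\gamma(x')h(x')$, where $\gamma\asymp1$ and $\gamma=1+O(h)$; we put $\gamma=1$ where $h=0$. By \eqref{eq:nabd},
\[
d_2(y+\ep e_n)=\gamma h+\ep(1+O(\ep+h))=\gamma\,(\ep+h)(1+O(\ep)).
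\]
Write $(1+|\nabla h_1|^2)^{1/2}/\gamma=1+gh$, with $g$ bounded and independent of $\ep$. The graph over $U$ contributes to $I(\ep)$ the amount
\[
(1+O(\ep))\int_U\frac{1+gh}{\ep+h}\,dx'=J(\ep)+\int_{U\cap\{h>0\}}g\,dx'+O(\ep J(\ep)).
\]
The rest of $\partial D_1$ stays away from $D_2$ and contributes a constant plus $O(\ep)$. Thus $I(\ep)+M_0=J(\ep)+M+O(\ep J(\ep))$ for some constant $M$.

A change of size $O(\ep J(\ep))$ in the denominator of \eqref{eq:main11} changes the leading term by $O(1/J(\ep))$. Together with Step 1, this proves \eqref{eq:maingraph}.

\smallskip
\noindent\textbf{STEP 3.} \emph{The two special cases.}
It suffices to compute $J(\ep)$ up to a constant and an error $O(\ep J(\ep))$. For this we may replace $U$ by any smaller neighborhood of $0'$.

In case (i), write $h=Q+T+O(|x'|^4)$, with $Q$ quadratic and $T$ cubic, and take $U=\{Q<r^2\}$ with $r$ small. Let $J_Q(\ep)=\int_U(\ep+Q)^{-1}dx'$. We have
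\[
(\ep+h)^{-2}=(\ep+Q)^{-2}-2T(\ep+Q)^{-3}+O\big((\ep+Q)^{-1}\big).
\]
Since $T$ is odd, $|(J-J_Q)'|\le CJ_Q$. Moreover,
\[
J_Q=\frac{2\sqrt2}{\sqrt{\lambda_1\ep}}\arctan\frac r{\sqrt\ep}\quad(n=2),\qquad
J_Q=\frac{2\pi}{\sqrt{\lambda_1\lambda_2}}\log\Big(1+\frac{r^2}\ep\Big)\quad(n=3).
\]
In both cases $\int_0^\ep J_Q\le C\ep J_Q(\ep)$. So $J=J_Q+\text{const}+O(\ep J_Q)$, and (i) follows.

In case (ii), take $U=\{|x'|<r\}$. If $m=n-1$, then
\[
J(\ep)=\frac{|\mathbb S^{n-2}|}{m\lambda}\log(1+\lambda r^m/\ep).
\]
If $m>n-1$, the integral of $(\ep+\lambda|x'|^m)^{-1}$ over $\R^{n-1}$ equals the stated expression, and its integral over $\{|x'|>r\}$ is a constant plus $O(\ep)$.
\end{proof}

\subsection{Optimality of the remainder}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $D_2\subset\{x_n<0\}$ be a smooth convex inclusion whose boundary contains $\{|x'|\le1,\ x_n=0\}$. Let $D_1^0$ be the convex body bounded by the graph of
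\[
h(x')=\int_0^{|x'|}\omega(s)\,ds,\qquad|x'|\le1,
\]
and by the part of a sphere that continues this graph tangentially along $|x'|=1$. It is of class $C^{1,\omega}$, and $h(x')\ge|x'|\omega(|x'|)/2$ by the concavity of $\omega$. Let $D$ be a large ball. By Remark \ref{rem:B} we can choose $\varphi$ with $\B_0[\varphi]\ne0$.

Let $P_1=(0',\ep)$. On the segment from $0$ to $P_1$ we have $\nabla\bar v\equiv e_n/\ep$ and $|\nabla w|\le C\ep^2$. Also $|C_1-C_2|\ge1/(CI(\ep))$ by \eqref{eq:C12}, and $\tw(\ep)/(\ep I(\ep))\ge\ep/C$. In view of \eqref{eq:dec}, it is enough to prove
\begin{equation}\label{eq:jump}
\partial_nq(P_1)-\partial_nq(0)\ge\frac{\tw(\ep)}{C\ep}.
\end{equation}

Consider $f=x_n/\ep-q$ in the cylinder $Z=\{|x'|<1,\ 0<x_n<\ep\}\subset\Omega$. It vanishes on the bottom and equals $1-q\ge0$ on the top. Since $|\nabla f|\le C/\ep$, we have $f\ge-C\sin(\pi x_n/\ep)$ in $Z$. With a suitable $C$, the harmonic function
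\[
F=f+Ce^{-\pi/(\sqrt n\,\ep)}\sin\frac{\pi x_n}\ep\sum_{j<n}\cosh\frac{\pi x_j}\ep
\]
is nonnegative on $\partial Z$, hence in $Z$. It vanishes at $0$ and at $P_1$. In particular $\partial_nF(0)\ge0$.

For $|x'|\le\ep$, estimate \eqref{eq:qest} gives
\[
F(x',\ep)=1-q(x',\ep)\ge\frac{d_1}{2\delta}\ge\frac{|x'|\,\omega(|x'|)}{C\ep}.
\]
Use the Poisson formula in the half ball $B_\ep(P_1)\cap\{x_n<\ep\}$, and discard the nonnegative contribution of the hemisphere. For $0<t<\ep$ this gives
\[
F(P_1-te_n)\ge\frac{2t}{|\mathbb S^{n-1}|}\int_{|y'|<\ep}F(y',\ep)\Big[(t^2+|y'|^2)^{-\frac n2}-\Big(\ep^2+\frac{t^2|y'|^2}{\ep^2}\Big)^{-\frac n2}\Big]dy' .
\]
The kernel is nonnegative. Divide by $t$ and let $t\to0$. Fatou's lemma yields
\[
-\partial_nF(P_1)\ge\frac1C\int_{|y'|<\ep/2}\frac{F(y',\ep)}{|y'|^n}\,dy'\ge\frac1{C\ep}\int_0^{\ep/2}\frac{\omega(s)}s\,ds\ge\frac{\tw(\ep)}{C\ep}.
\]
On the axis, $\partial_n(F-f)$ is exponentially small in $1/\ep$. So the lower bound for $\partial_nF(0)-\partial_nF(P_1)$ gives \eqref{eq:jump}.
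\end{proof}

\end{document}
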